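\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\nact}{n_{\mathrm{act}}}
\newcommand{\npas}{n_{\mathrm{pas}}}

\title{Tight Bounds on Active Learning for Ising Model Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many node observations are needed to recover the graph of an Ising model when the learner decides, round by round, which nodes to observe. For ferromagnetic models with $p$ nodes, maximal degree $d$ and inverse temperature $\lambda$, we show that the minimax number at a fixed error probability is of order
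\[
 p\,e^{4\lambda(d-1)}\Big(\frac{\log p}{\lambda\tanh\lambda}+\log d\Big)
\]
for all $\lambda>0$ and $2\le d\le p/2-1$. This improves the exponential term in the lower bound of Scarlett and Cevher by a factor of order at least $p\,e^{3\lambda(d-1)}$. We also determine the passive sample complexity, and find that adaptivity saves a factor of order $\min\{1+\lambda,\log p/\log d\}$. For general Ising models of width $\omega$ and minimum coupling $\alpha\le1$, the answer in both settings is of order $p\,e^{4\omega}\alpha^{-2}\log p$, and a polynomial-time algorithm attains it. The lower bounds use regular graphs that, at low temperature, can be told apart only when two adjacent spins flip together.
\end{abstract}

\section{Introduction}

Graphical model selection is the task of inferring the conditional independence graph of a distribution from samples. When each measured variable has a cost, it is natural to let the learner choose which variables to measure, and to count individual node observations. This active formulation is due to Dasarathy \emph{et al.}~\cite{Das16}. For ferromagnetic Ising models of degree at most $d$ with $\lambda d\ge1$, Scarlett and Cevher \cite[Thm.~1]{SC17} proved that error probability $\delta$ requires
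\begin{equation}\label{eq:SC}
 n\ge\max\bigg\{\frac{2p\log p}{\lambda\tanh\lambda},\
 \frac{e^{\lambda(d-1)}\log(pd)}{2\lambda d},\
 \frac{pd\log\frac{p}{8d}}{4\log2}\bigg\}(1-\delta-o(1))
\end{equation}
node observations. Two questions remain after \eqref{eq:SC}: what the true sample complexity is, and how much adaptivity helps. This paper answers both up to constant factors.

\subsection{Contributions}

\begin{enumerate}
\item We prove a lower bound that dominates all three terms of \eqref{eq:SC} up to an absolute constant, and we give an active algorithm that matches it (Theorem~\ref{thm:act}). There is no restriction on the temperature.
\item We determine the passive sample complexity of the same class (Theorem~\ref{thm:pas}). Adaptivity gains only a constant factor when $\lambda$ is bounded, but its gain can be unbounded when $\lambda\to\infty$.
\item For models with unknown couplings of either sign and with external fields, we give a polynomial-time passive algorithm whose sample complexity is optimal up to a constant, even among active algorithms (Theorem~\ref{thm:gen}). In particular, the optimal exponent in the dependence $e^{c\omega}$ on the width is $c=4$.
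\end{enumerate}

\subsection{Related Work}

Later work on active Ising model selection includes a lower bound for forests \cite{SC19} and improved error exponents for trees \cite{ZTT21}. We know of no improvement of \eqref{eq:SC} for degree-bounded graphs.

The passive literature counts full samples, each of which costs $p$ node observations. The lower bounds underlying \eqref{eq:SC} are those of Santhanam and Wainwright \cite{SW12}; see also \cite{Sha14}. The largest exponent that we know of is due to Gangrade, Nazer and Saligrama \cite{GNS20}. Their bound grows as $e^{2\lambda(d-3)}$, up to polynomial factors, when $\lambda$ is the largest coupling. Lokhov \emph{et al.}~\cite{Lok18} list the optimal exponent as an unknown number in $[1,4]$, and explain the exponential cost as a waiting time for excited configurations.

Regarding upper bounds, interaction screening \cite{Vuf16} uses $O(\max\{d,\alpha^{-2}\}d^3e^{6\lambda d}\log p)$ samples when the coupling magnitudes lie in $[\alpha,\lambda]$. Multiplicative weights and logistic regression \cite{KM17,WSD19} use $e^{O(\omega)}\alpha^{-4}\log p$ samples, and bounds of this form are known with the factor $\mathrm{poly}(\omega)e^{8\omega}$ \cite{Ded21,Jay26}. For known edge weights, \cite[Thm.~3(a)]{SW12} states a sufficient condition with exponent $2$. That statement conflicts with our lower bound, and we give a four-node counterexample to it in Section~\ref{sec:disc}. Techniques taken from other work are credited where they are used.

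\subsection{Structure of the Paper}

Section~\ref{sec:setup} sets up the problem, and Section~\ref{sec:results} states the results. They are proved in Section~\ref{sec:proofs}, with three lemmas deferred to the supplementary material. Section~\ref{sec:disc} discusses the gain from adaptivity and the exponent, and Section~\ref{sec:concl} lists what remains open.

\section{Active Learning for Ising Model Selection}\label{sec:setup}

\subsection{Preliminaries}

Let $V=\{1,\dots,p\}$. Logarithms are natural. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\textbf{Ferromagnetic Model:} A graph $G=(V,E)$ and a number $\lambda>0$ define
\[
 P_G(x)\propto\exp\Big(\lambda\sum_{\{i,j\}\in E}x_ix_j\Big),\qquad x\in\{-1,1\}^p .
\]
As in \cite{SC17}, $\Gc_{d,\lambda}$ is the class of these models with maximal degree at most $d$. Throughout, we write
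\[
 \mu=e^{-4\lambda(d-1)} .
\]

\textbf{General Model:} The class $\Ic_{\alpha,\omega}$ consists of the distributions
\[
 P_\theta(x)\propto\exp\Big(\sum_{i<j}\theta_{ij}x_ix_j+\sum_i\theta_ix_i\Big)
\]
such that $|\theta_i|+\sum_{j\ne i}|\theta_{ij}|\le\omega$ for all $i$, and each coupling $\theta_{ij}=\theta_{ji}$ is either zero or at least $\alpha$ in magnitude. The edges of the graph are the pairs with $\theta_{ij}\ne0$.

\subsection{Problem Statement}

In round $t$, the algorithm chooses a nonempty set $Z^{(t)}\subseteq V$, using its past observations and possibly some internal randomness. A fresh configuration $X^{(t)}$ is drawn from the model, and its entries in $Z^{(t)}$ are revealed. An algorithm with budget $n$ must satisfy $\sum_t|Z^{(t)}|\le n$ with probability one. It ends by returning a graph $\hat G$. It is \emph{passive} if $Z^{(t)}=V$ in every round.

The class is known to the algorithm. We let $\nact$ be the smallest budget with which some algorithm achieves $\PP[\hat G\ne G]\le\delta$ for every model in the class, and we define $\npas$ likewise for passive algorithms. Clearly $\nact\le\npas$. We always assume that $0<\delta\le\frac14$.

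\section{Main Results}\label{sec:results}

\subsection{Ferromagnetic Model}

\begin{thm}\label{thm:act}
For the class $\Gc_{d,\lambda}$ with $\lambda>0$, $d\ge2$ and $p\ge2d+2$,
\[
 c\,p\,e^{4\lambda(d-1)}\bigg(\frac{\log(p/\delta)}{\lambda\tanh\lambda}+\log d\bigg)
 \le\nact\le
 C\,p\,e^{4\lambda(d-1)}\bigg(\frac{\log(p/\delta)}{\lambda\tanh\lambda}+\log\frac d\delta\bigg).
\]
\end{thm}
\begin{proof} See Sections~\ref{sec:lower} and~\ref{sec:upper}. \end{proof}

The two sides have the same order for every fixed $\delta$, and for all $\delta$ when $\lambda$ is bounded. The lower bound exceeds the first term of \eqref{eq:SC} by a factor of order $e^{4\lambda(d-1)}$, and the second by a factor of order $pd\,e^{3\lambda(d-1)}/\tanh\lambda$. It also dominates the third, because $e^{4\lambda(d-1)}/(\lambda\tanh\lambda)\ge e^{2\lambda d}/\lambda^2\ge d^2$.

\begin{thm}\label{thm:pas}
Under the assumptions of Theorem~\ref{thm:act},
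\[
 \npas\asymp p\,e^{4\lambda(d-1)}\,\frac{\log(p/\delta)}{\tanh^2\lambda}.
\]
\end{thm}
\begin{proof} See Sections~\ref{sec:lower} and~\ref{sec:upper}. \end{proof}

For example, when $\lambda=1/d$ and $\delta$ is fixed, the optimal number of full samples is of order $d^2\log p$. The necessary and sufficient conditions in \cite{SW12} have orders $d^2\log p$ and $d^3\log p$, respectively.

\subsection{General Model}

\begin{thm}\label{thm:gen}
For the class $\Ic_{\alpha,\omega}$ with $p\ge4$ and $0<\alpha\le\min\{1,\omega\}$,
\[
 \nact\asymp\npas\asymp p\,\frac{e^{4\omega}}{\alpha^2}\log\frac p\delta .
\]
The upper bound is attained by an algorithm that uses $m\le Ce^{4\omega}\alpha^{-2}\log(p/\delta)$ full samples and $O(p^3m)$ arithmetic operations.
\end{thm}
\begin{proof} See Section~\ref{sec:general}. \end{proof}

If $\omega\ge2\alpha$ and $p\ge2\omega/\alpha+2$, then the lower bound already holds for ferromagnets without fields, by Theorem~\ref{thm:act} with $\lambda=\alpha$ and $d=\lfloor\omega/\alpha\rfloor$. The algorithms behind Theorems~\ref{thm:act} and~\ref{thm:pas} search over all neighborhoods, but for bounded $\lambda$ they can be replaced by that of Theorem~\ref{thm:gen}.

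\section{Proofs of Main Results}\label{sec:proofs}

\subsection{A Relabeling Lemma for Active Learning}

Let $\Tc$ be a finite set of models with distinct graphs. Let $\Pc$ be a set of $K$ pairs of nodes, with each node in at most $r$ pairs. For $G\in\Tc$ and $e\in\Pc$, let $G^e$ be the model obtained by exchanging the labels of the two nodes in $e$. We assume that, for each $G\in\Tc$, the models $G$ and $(G^e)_{e\in\Pc}$ are $K+1$ distinct members of $\Tc$.

When the true model is $G$, define $\Ec_e=\{x:P_G(x)>P_{G^e}(x)\}$. We say that $e$ is \emph{exposed} in round $t$ if $e\cap Z^{(t)}\neq\emptyset$, and that it is \emph{hit} if in addition the full configuration $X^{(t)}$ lies in $\Ec_e$.

\begin{lem}\label{lem:relabel}
Suppose that an algorithm with budget $n$ has error probability at most $\delta$ on every member of $\Tc$.
\begin{enumerate}
\item[(a)] If $D(P_G\|P_{G^e})\le\epsilon$ for all $G$ and $e$, then $n\ge\dfrac{K\log(K/\delta)}{4r\epsilon}$.
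\item[(b)] For some $G\in\Tc$, with probability at least $1-2\delta$, every pair in $\Pc$ is hit at least once.
\end{enumerate}
\end{lem}

The proof is in the supplementary material. It is a change-of-measure argument of the kind used for bandit problems \cite{KCG16}. The point of relabeling is that $G$ and $G^e$ have identical marginals in every round that does not expose $e$.

\subsection{Lower Bounds in Theorems~\ref{thm:act} and~\ref{thm:pas}}\label{sec:lower}

All of the bounds come from one ensemble.

\medskip\noindent\fbox{\parbox{0.96\linewidth}{
\textbf{Ensemble1($d$) [Missing matching ensemble]:}
\begin{itemize}
\item Fix $L=\lfloor p/(2d+2)\rfloor$ disjoint blocks, each with $d+1$ left nodes and $d+1$ right nodes. Any remaining nodes are isolated.
\item A graph is in $\Tc$ if its edges form, in each block, the complete bipartite graph minus some perfect matching.
\item $\Pc$ consists of all pairs of left nodes in a common block.
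\end{itemize}}}\medskip

Each block is $d$-regular, and the assumptions of Lemma~\ref{lem:relabel} hold with
\[
 r=d,\qquad L\ge\frac{p}{4(d+1)},\qquad K=L\binom{d+1}2\ge\frac{pd}8 .
\]
Fix $G$ and $e=\{a,a'\}$. Let $b$ be the unique node adjacent to $a$ but not to $a'$, and let $b'$ be the unique node adjacent to $a'$ but not to $a$. Then $G^e$ replaces the edges $ab,a'b'$ by $ab',a'b$. The two graphs are isomorphic and so have the same partition function. Hence
\[
 \frac{P_G(x)}{P_{G^e}(x)}=e^{\lambda(x_a-x_{a'})(x_b-x_{b'})},\qquad
 \Ec_e=\{x_a=x_b\ne x_{a'}=x_{b'}\}.
\]
By symmetry, $q=P_G(\Ec_e)$ does not depend on $G$ or $e$. Under $P_G$, the log-likelihood ratio equals $4\lambda$ with probability $q$, equals $-4\lambda$ with probability $qe^{-4\lambda}$, and is zero otherwise. Therefore
\begin{equation}\label{eq:KL}
 D(P_G\|P_{G^e})=4\lambda q(1-e^{-4\lambda})\le16\,q\,\lambda\tanh\lambda .
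\end{equation}

\begin{lem}\label{lem:q}
For all $\lambda>0$ and $d\ge2$, we have $q\le2^{13}\mu$.
\end{lem}
\begin{proof}
Delete $a,a',b,b'$ from their block, and call what remains the core. It is $K_{N,N}$ minus a perfect matching, where $N=d-1$. Let $P_0$ be the Ising model on the core, with expectation $\EE_0$ and partition function $\mathcal Z_0$. Let $w\le N$ be the number of minority spins in the core.

The nodes $a,a'$ are adjacent to all right nodes of the core, and $b,b'$ to all left nodes. On $\Ec_e$ these interactions cancel, so $\Ec_e$ has total weight $2e^{2\lambda}\mathcal Z_0$. By giving all four nodes the majority sign of the core, we see that the partition function of the block is at least $e^{2\lambda}\mathcal Z_0\,\EE_0[e^{2\lambda(2N-2w)}]$. Thus
\[
 q\le\frac{2\mu}{\EE_0[e^{-4\lambda w}]} .
\]
If $N\le6$, the denominator is at least $P_0(w=0)\ge2^{-11}$, since the two constant configurations are the most likely ones.

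Now let $N>6$, and let $k(x)$ count the core edges whose endpoints disagree. If the minority has $w_1$ left nodes and $w_2$ right nodes, then
\[
 k(x)\ge Nw-2w_1w_2-w\ge(N/2-1)w\ge Nw/3 .
\]
Since $P_0(x)\le e^{-2\lambda k(x)}$, the entropy of $P_0$ is at least $2\lambda\EE_0[k]$. The entropy is also at most $2N\log2$, so $\lambda\EE_0[w]\le3\log2$. Jensen's inequality gives $\EE_0[e^{-4\lambda w}]\ge2^{-12}$.
\end{proof}

\subsubsection{First Bound for Active Learning}

Lemma~\ref{lem:relabel}(a), \eqref{eq:KL} and Lemma~\ref{lem:q} yield
\begin{equation}\label{eq:first}
 \nact\ge2^{-22}\,\frac{p\log\frac{pd}{8\delta}}{\mu\lambda\tanh\lambda}
 \ge2^{-23}\,\frac{p\log(p/\delta)}{\mu\lambda\tanh\lambda},
\end{equation}
where the last step uses $d\ge2$ and $p/\delta\ge16$.

\subsubsection{Second Bound for Active Learning}

To complete the lower bound in Theorem~\ref{thm:act}, we prove the coupon-collecting bound
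\begin{equation}\label{eq:second}
 \nact\ge c\,p\,\mu^{-1}\log d .
\end{equation}
For $\lambda\le1$ this follows from \eqref{eq:first}, so let $\lambda\ge1$. Fix the graph $G$ given by Lemma~\ref{lem:relabel}(b). Under $G$, all pairs are hit with probability at least $\frac12$.

There are at most $dn$ exposures, and each is a hit with conditional probability $q$. Hence $qdn\ge K/2$, and so $n\ge p/(16q)$. This proves \eqref{eq:second} when $d$ is bounded. We may therefore assume that $d$ exceeds a large absolute constant. Suppose for a contradiction that $n\le2^{-23}p\mu^{-1}\log d$, and put $\tau=\lceil64n/p\rceil$. By Lemma~\ref{lem:q}, we have $q\le\frac12$ and $q\tau\le2^{13}\mu\tau\le\frac18\log d$, so that
\begin{equation}\label{eq:survive}
 (1-q)^{2\tau}\ge e^{-4q\tau}\ge d^{-1/2}.
\end{equation}

\emph{Step 1: A lightly sampled block.} Fix a block in which the expected number of observations of left nodes is at most $n/L\le(d+1)\tau/16$. Except with probability $\frac18$, the actual number is at most $(d+1)\tau/2$. In that case there is a set $A$ of at least $(d+1)/2$ left nodes that are each observed at most $\tau$ times. Every pair in $A$ is then exposed at most $2\tau$ times.

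\emph{Step 2: Three minority spins are rare.} A set of $w$ nodes in the block spans at most $w^2/4$ edges. For $3\le w\le d+1$, the number of edges leaving it is therefore at least
\[
 dw-\frac{w^2}2=2(d-1)+(w-2)\Big(d-1-\frac w2\Big)\ge2(d-1)+\frac{w(d-3)}6 .
\]
Comparing with the constant configurations, the probability that the block has three or more minority spins is at most
\[
 \mu\sum_{w\ge3}\big((2d+2)e^{-(d-3)/3}\big)^w\le\mu d^{-3}.
\]
Since $\mu\tau\le\log d$, except with probability $\frac18$ this occurs in none of the first $(d+1)\tau/2$ rounds that observe a left node of the block.

Let $\Ec'_e$ be the part of $\Ec_e$ on which the block has exactly two minority spins, and let $q'\le q$ be its probability. On $\Ec_e'$, the minority is $\{a,b\}$ or $\{a',b'\}$, and either set determines $e$. Hence the events $\Ec'_e$ of the block are disjoint.

\emph{Step 3: Some pair is missed.} Fix a set $A$ of at least $(d+1)/2$ left nodes. For each pair $e\subseteq A$, define a process $f_e$ as follows. If $\Ec'_e$ has occurred at one of the first $2\tau$ exposures of $e$, then $f_e=1$. Otherwise $f_e=1-(1-q')^j$, where $j$ is the number of those $2\tau$ exposures not yet used.

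Given the past and the next observed set, the next value of $f_e$ has the form $u_e+v_e\one_{\Ec'_e}$, where $u_e,v_e\ge0$ and $u_e+v_eq'$ is the current value. When we expand $\prod_e(u_e+v_e\one_{\Ec'_e})$, all terms with two or more indicators vanish. Its mean is thus at most $\prod_e(u_e+v_eq')$, so $\prod_ef_e$ is a nonnegative supermartingale. By \eqref{eq:survive}, the probability that it ends at $1$ is at most
\[
 \big(1-(1-q')^{2\tau}\big)^{\binom{|A|}2}\le\exp\Big(-\frac{d^2-1}{8\sqrt d}\Big).
\]
A union bound over the at most $2^{d+1}$ sets $A$ gives a total of at most $\frac18$.

If all pairs are hit, then the exceptional event of one of the three steps occurs. This has probability at most $\frac38<\frac12$, which is the desired contradiction.

\subsubsection{Bound for Passive Learning}

For $\lambda\le3$, the lower bound in Theorem~\ref{thm:pas} follows from \eqref{eq:first}. Let $\lambda>3$, so that $q\le\frac12$, and suppose that $m$ full samples suffice. Choose one pair from each block. These pairs are hit independently, so Lemma~\ref{lem:relabel}(b) gives
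\[
 e^{-4\delta}\le1-2\delta\le\big(1-(1-q)^m\big)^L\le\exp(-Le^{-2qm}).
\]
Hence $\log\frac L{4\delta}\le2qm\le C\mu m$. By \eqref{eq:second}, we also have $\log d\le C\mu m$. Since $\log\frac p\delta\le\log\frac L{4\delta}+6\log d$, we obtain $m\ge c\mu^{-1}\log(p/\delta)$, as required.

\subsection{Upper Bounds in Theorems~\ref{thm:act} and~\ref{thm:pas}}\label{sec:upper}

We use the Edwards--Sokal coupling \cite{ES88}. Draw $Y\sim P_G$, and \emph{cut} each edge with probability $e^{-2\lambda}$, independently of $Y$ and of the other edges. An edge is \emph{open} if it is not cut and its endpoints agree in $Y$. The components of the graph of open edges are called \emph{clusters}. Given the open edges, the values of $Y$ on the clusters are independent uniform signs.

We need three consequences. First, a node is a cluster by itself with probability at least $e^{-2\lambda d}$, so for any real vector $a$,
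\begin{equation}\label{eq:var}
 \EE\Big[\Big(\sum_ja_jY_j\Big)^2\Big]
 =\EE\bigg[\sum_{\text{clusters }Q}\Big(\sum_{j\in Q}a_j\Big)^2\bigg]\ge e^{-2\lambda d}\sum_ja_j^2 .
\end{equation}
Second, on any graph two spins agree with probability at least $\frac12$, and adding an edge between them multiplies the odds of agreement by $e^{2\lambda}$. Thus
\begin{equation}\label{eq:agree}
 \PP[Y_i\ne Y_j]\le e^{-2\lambda}\qquad\text{for all }\{i,j\}\in E .
\end{equation}
Third, flipping the cluster of a fixed node leaves the law of $Y$ unchanged. This is Wolff's update \cite{Wol89}.

\subsubsection{Bound for Passive Learning}

Fix a node $i$ with true neighborhood $S$. A \emph{candidate} is a set $S'\subseteq V\setminus\{i\}$ of size at most $d$. Define
\[
 h_{S'}(x)=\lambda\sum_{j\in S'}x_j,\qquad \pi_{S'}(x)=\frac1{1+e^{-2x_ih_{S'}(x)}},
\]
so that $\pi_S$ is the conditional law of $X_i$ given the other spins. For a candidate $S'\ne S$ and $X\sim P_G$, put
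\[
 k=|S\triangle S'|,\qquad \Delta=\frac{h_S-h_{S'}}\lambda,\qquad
 R=\sqrt{\frac{\pi_{S'}(X)}{\pi_S(X)}},\qquad H=1-\EE[R].
\]
Note that $\EE[R^2]=1$ and $\EE[(R-1)^2]=2H$. The next lemma is proved in the supplementary material.

\begin{lem}\label{lem:hell}
If $|S'|\ne|S|$, then $H\ge ck\mu\lambda\tanh\lambda$. If $|S'|=|S|$, then
\[
 H\ge\frac{\tanh^2\lambda}{40}\,e^{-2\lambda(d-2)}\,\EE[\Delta(X)^2]\ge\frac{\tanh^2\lambda}{40}\,k\mu .
\]
\end{lem}

Let $\beta=\log(16p^2/\delta)$. Given $m$ samples, we say that $S_1$ \emph{beats} $S_2$ if
\[
 \sum_{t=1}^m\log\frac{\pi_{S_1}(X^{(t)})}{\pi_{S_2}(X^{(t)})}>\beta\,|S_1\triangle S_2| .
\]
A candidate that beats all others is \emph{certified}; there is at most one. Markov's inequality, applied to $\prod_tR_t^2$ and to $\prod_tR_t$, gives
\begin{equation}\label{eq:beat}
 \PP[S'\text{ beats }S]\le e^{-\beta k},\qquad
 \PP[S\text{ does not beat }S']\le e^{\beta k/2-mH}.
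\end{equation}
At most $p^k$ candidates have a given value of $k$, and so
\begin{equation}\label{eq:union}
 \sum_{S'\ne S}e^{-\beta|S\triangle S'|}\le\frac\delta{8p}.
\end{equation}

Take $m=\lceil C\beta/(\mu\tanh^2\lambda)\rceil$. By Lemma~\ref{lem:hell} and $\lambda\ge\tanh\lambda$, the second bound in \eqref{eq:beat} is at most $e^{-\beta k}$. By \eqref{eq:union}, every node then certifies its true neighborhood with probability at least $1-\delta/8$ overall. This proves the upper bound in Theorem~\ref{thm:pas}. It also proves the upper bound in Theorem~\ref{thm:act} for bounded $\lambda$.

\subsubsection{Bound for Active Learning}

We may now assume that $\lambda$ exceeds a large absolute constant. A direct union bound over candidates is wasteful here, because a few informative samples refute many candidates at once.

\begin{lem}\label{lem:cert}
If $m=\lceil C\mu^{-1}(\beta/\lambda+\log(d/\delta))\rceil$, then $S$ beats all other candidates with probability at least $1-f$, where $f=\frac{\delta}{4(d+1)}$.
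\end{lem}
\begin{proof}
Generate each sample $X$ from an independent copy of the coupling, by flipping the cluster of $i$ in $Y$. For $j\in S$, consider the event that $\{i,j\}$ is not cut while every other edge meeting $i$ or $j$ is cut. These events are disjoint and independent of $Y$, and each has probability at least $(1-e^{-2\lambda})\mu\ge\mu/2$. Thin them independently to obtain events $M_j$ of probability exactly $\mu/2$. Let $\mathcal A$ be the event that each $M_j$ occurs in at least $m\mu/4$ of the samples. By the Chernoff bound,
\[
 \PP[\mathcal A^c]\le de^{-m\mu/16}\le f/2 .
\]
In view of \eqref{eq:union} and $p\ge d+1$, it suffices to prove, for each $S'\ne S$, that
\begin{equation}\label{eq:goal}
 \PP[\mathcal A\text{ holds and }S\text{ does not beat }S']\le e^{-\beta k}.
\end{equation}
If $|S'|\ne|S|$ or $H>\lambda k\mu$, this follows from Lemma~\ref{lem:hell} and \eqref{eq:beat}. So assume that $|S'|=|S|$ and $H\le\lambda k\mu$. Then $|S\setminus S'|=k/2$. Since $\Delta$ is integer-valued and $k\le2d$, Lemma~\ref{lem:hell} gives
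\[
 \PP[\Delta(Y)\ne0]\le\EE[\Delta(Y)^2]\le C\lambda d\,e^{-2\lambda d}\le e^{-2\lambda}.
\]

For $j\in S\setminus S'$, call $Y$ \emph{good for $j$} if $\Delta(Y)=0$, $Y_i=Y_j$, and $u:=Y_ih_S(Y)\ge\lambda$. The last condition fails only if at least half of the neighbors of $i$ disagree with $i$. By \eqref{eq:agree} and Markov's inequality, this has probability at most $2e^{-2\lambda}$. Hence $Y$ is good for $j$ with probability at least $1-4e^{-2\lambda}$.

If $M_j$ occurs and $Y$ is good for $j$, then the flipped cluster is $\{i,j\}$. In that case $X_ih_S(X)=2\lambda-u$ and $X_ih_{S'}(X)=-u$, so
\[
 R^2=\frac{1+e^{2u-4\lambda}}{1+e^{2u}}\le2e^{-2\lambda}.
\]
Let $M=\bigcup_{j\in S\setminus S'}M_j$, and let $B$ be the part of $M$ on which $Y$ is not good for the relevant $j$. Then $\PP[M]=k\mu/4$ and $\PP[B]\le k\mu e^{-2\lambda}$. Writing $R\le1+|R-1|$ on $B$ and using the Cauchy--Schwarz inequality, we get
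\[
 \EE[R\one_M]\le\sqrt2\,e^{-\lambda}\PP[M]+\PP[B]+\sqrt{2H\,\PP[B]}
 \le k\mu e^{-\lambda}\big(2+\sqrt{2\lambda}\big)\le k\mu e^{-\lambda/2}.
\]
Since $\EE[R]\le1$, it follows that $\EE[Re^{\lambda\one_M/2}]\le1+k\mu$.

On the event in \eqref{eq:goal}, we have $\prod_tR_t\ge e^{-\beta k/2}$, and $M$ occurs at least $km\mu/8$ times. By Markov's inequality, the probability of this event is at most
\[
 \exp\Big(\frac{\beta k}2-\frac{\lambda km\mu}{16}+km\mu\Big).
\]
This is at most $e^{-\beta k}$ once $\lambda\ge32$ and $\lambda m\mu\ge48\beta$.
\end{proof}

The algorithm works in stages and samples only around unresolved nodes, following the scheme of \cite{Das16}. Let $U_s$ be the set of nodes with no certified neighborhood before stage $s$, so that $U_1=V$. Let $W_s$ consist of $U_s$ and all nodes whose certified neighborhood meets $U_s$. In stage $s$, observe $W_s$ in $m$ fresh rounds, with $m$ as in Lemma~\ref{lem:cert}. Each $i\in U_s$ then tries to certify a neighborhood from these samples, considering only candidates contained in $W_s$. Return the certified neighborhoods once $U_s$ is empty, and abort if the next stage would exceed the budget $2pm$.

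Let $\mathcal C_s$ be the event that no wrong set is certified before stage $s$. On $\mathcal C_s$, the set $W_s$ is the union of $U_s$ and its true neighbors. Thus $|W_s|\le(d+1)|U_s|$, and the true neighborhood of each $i\in U_s$ is among its candidates. Lemma~\ref{lem:cert} and induction give $\EE[|U_s|\one_{\mathcal C_s}]\le pf^{s-1}$.

The first wrong set to be certified must beat the true one. By \eqref{eq:beat} and \eqref{eq:union}, this happens with probability at most $\sum_spf^{s-1}\frac\delta{8p}\le\delta/4$. An abort without a wrong certificate requires $\sum_{s\ge2}|W_s|\one_{\mathcal C_s}>p$. By Markov's inequality, this has probability at most $2f(d+1)=\delta/2$. Hence $\nact\le2pm$, which completes the proof of Theorem~\ref{thm:act}.

\subsection{Proof of Theorem~\ref{thm:gen} (General Model)}\label{sec:general}

\subsubsection{Lower Bound}

Take Ensemble1($1$) with coupling $\alpha$, and add the field $\omega-\alpha$ at every node. Then $r=1$, $K\ge p/8$, and \eqref{eq:KL} holds with $\lambda=\alpha$. Within a block, $\Ec_e$ consists of two configurations of weight $e^{2\alpha}$, while the all-plus configuration has weight $e^{2\alpha+4(\omega-\alpha)}$. Hence $q\le2e^{4-4\omega}$. Lemma~\ref{lem:relabel}(a) now gives the lower bound, since $\log(p/\delta)\le\log(8K/\delta)\le\frac52\log(K/\delta)$.

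\subsubsection{The Algorithm}

We may assume that $\omega\ge1$, by increasing it if necessary. We construct a test of $\theta_{12}=0$ against $\theta_{12}\ge\alpha$ with error probability at most $\delta/p^2$. For each pair $\{i,j\}$, we run this test on the data and also on the data with $X_j$ negated. We declare an edge if either run selects the alternative. A union bound then gives the theorem.

The test learns the local fields by multiplicative weights \cite{FS97}, as does the algorithm of Klivans and Meka \cite{KM17}. It weights observations by inverse predicted odds, in the spirit of interaction screening \cite{Vuf16}. Under the null, the bias of its statistic is a product of two prediction errors, as for the generalized covariance measure \cite{SP20}. To control this bias, we feed the statistic back into the weight updates.

For $k\in\{1,2\}$, let $h_k(x)=\theta_k+\sum_{j\ne k}\theta_{kj}x_j$, and let $\mathcal F_k$ consist of the $2p-1$ functions $\pm1,\pm x_3,\dots,\pm x_p$ and $x_{3-k}$. Under either hypothesis $\theta_{12}\ge0$, so $h_k/\omega$ is a convex combination of members of $\mathcal F_k$. Set
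\[
 A=50e^\omega,\qquad\gamma=10^{-4}\alpha,\qquad\eta=c_0\alpha e^{-4\omega},
\]
where $c_0$ is a small absolute constant. Let $w_k$ be a probability vector on $\mathcal F_k$, initially uniform. For each sample $X$ in turn, do the following.

\begin{enumerate}
\item Let $\hat h_k=\omega\sum_{\varphi\in\mathcal F_k}w_k(\varphi)\varphi$. Without using $X_1$ or $X_2$, choose signs $y_1,y_2$ such that $y=(y_1,y_2,X_3,\dots,X_p)$ satisfies $y_k\hat h_k(y)\ge0$ for $k=1,2$. Such signs exist because $\hat h_k$ is nondecreasing in $x_{3-k}$, and a nondecreasing map from $\{-1,1\}$ to itself has a fixed point.
\item Let $\rho_k=e^{-2y_k\hat h_k(y)}\in[e^{-2\omega},1]$. For $a,b\in\{0,1\}$, let
\[
 I_{ab}=\rho_1^{-a}\rho_2^{-b}\,\one\{X_1=(-1)^ay_1,\ X_2=(-1)^by_2\}.
\]
\item With $U=I_{11}-I_{10}-I_{01}+I_{00}$, compute
\[
 T=y_1y_2U,\qquad g_1=U+A(I_{10}-I_{00}),\qquad g_2=U+A(I_{01}-I_{00}).
\]
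\item Multiply each $w_k(\varphi)$ by $e^{-\eta g_ky_k\varphi(y)}$, and renormalize.
\end{enumerate}
After $m$ samples, select the alternative if $\sum_tT>\gamma m$. Here and below, the sample index is suppressed. Each sample takes $O(p)$ operations per test.

\subsubsection{Analysis of the Algorithm}

Write $\theta=\theta_{12}$ and $s=y_1y_2$, and define
\[
 \xi_k=2y_k\big(\hat h_k(y)-h_k(y)\big),\qquad
 \zeta=\xi_1+\xi_2+4s\theta,\qquad
 \Gamma=\frac{g_1\xi_1+g_2\xi_2}\omega .
\]
By Hoeffding's lemma, the logarithm of the normalizing factor in Step 4 is at most $-\eta g_ky_k\hat h_k(y)/\omega+\eta^2g_k^2/2$. The sum of these logarithms over the samples is at least $-\log(2p)-\eta\sum_tg_ky_k\varphi(y)$ for each $\varphi\in\mathcal F_k$. By averaging, the same holds with $h_k/\omega$ in place of $\varphi$. Adding over $k$ gives the usual regret bound, valid for every data sequence:
\begin{equation}\label{eq:regret}
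 \sum_t\Gamma\le\frac{4\log(2p)}\eta+\eta\sum_t(g_1^2+g_2^2).
\end{equation}

Let $\EE'$ denote expectation given the earlier samples and $X_3,\dots,X_p$, and let $q_0$ be the corresponding probability that $X=y$. Flipping the $k$-th spin of $y$ multiplies its probability by $\rho_ke^{\xi_k}$, and flipping both multiplies it by $\rho_1\rho_2e^\zeta$. Therefore
\[
 \EE'[(I_{00},I_{10},I_{01},I_{11})]=q_0\,(1,e^{\xi_1},e^{\xi_2},e^\zeta).
\]
With $\psi(x)=x(e^x-1)\ge0$, define
\begin{align*}
 v&=1+e^{\xi_1}+e^{\xi_2}+e^\zeta, & B&=1-e^{\xi_1}-e^{\xi_2}+e^\zeta,\\
 F&=\psi(\xi_1)+\psi(\xi_2), & J&=(AF+\zeta B)/\omega .
\end{align*}
Then
\begin{equation}\label{eq:means}
 \EE'[T]=q_0sB,\qquad \EE'\Big[\Gamma+\frac{4\theta}\omega T\Big]=q_0J,\qquad
 \nu:=\EE'\Big[\sum_{a,b}I_{ab}\Big]=q_0v\ge1 .
\end{equation}
The following deterministic inequality is proved in the supplementary material.

\begin{lem}\label{lem:det}
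If $\theta\ge\alpha$, then $sB+8J\ge\alpha v/113$. If $\theta=0$, then either $-sB+8J\ge v$, or else $-sB+8J\ge0$ and $v\le14$.
\end{lem}

Let $\kappa=-1$ under the null, and $\kappa=1+32\theta/\omega\le33$ under the alternative. Put $\Lambda=\kappa(T-\gamma)+8\Gamma$. Under the null, \eqref{eq:means} gives $\EE'[\Lambda]=\gamma+q_0(-sB+8J)$. Under the alternative, it gives $\EE'[\Lambda]\ge q_0(sB+8J)-33\gamma$. In both cases, Lemma~\ref{lem:det} and $1\le\nu\le v$ imply that
\[
 \EE'[\Lambda]\ge\gamma\nu/14 .
\]

Next, let $Q=I_{11}+e^\omega(I_{00}+I_{10}+I_{01})$. Exactly one of the $I_{ab}$ is nonzero, so $1\le Q\le e^{4\omega}$ and $Q^2\le e^{4\omega}\sum_{a,b}I_{ab}$. In particular, $\EE'[Q^2]\le e^{4\omega}\nu$. Since $|\xi_k|\le4\omega$, each of $|T|$, $|g_k|$ and $|\Gamma|$ is at most $CQ$. Hence
\[
 \tilde\Lambda=\Lambda-8\eta(g_1^2+g_2^2)
\]
satisfies $|\tilde\Lambda|\le CQ$, with $C$ independent of $c_0\le1$. For small $c_0$ we have $\eta|\tilde\Lambda|\le1$, and the inequality $e^{-x}\le1-x+x^2$ on $[-1,1]$ gives
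\[
 \EE'\big[e^{-\eta\tilde\Lambda}\big]\le1-\frac{\eta\gamma\nu}{14}+C\eta^2e^{4\omega}\nu
 \le1-\frac{\eta\gamma\nu}{28}\le e^{-\eta\gamma/28}.
\]

If the test errs, then $\kappa\sum_t(T-\gamma)\le0$, and so $\eta\sum_t\tilde\Lambda\le32\log(2p)$ by \eqref{eq:regret}. Markov's inequality bounds the error probability by $(2p)^{32}e^{-m\eta\gamma/28}$. This is at most $\delta/p^2$ when $m\ge Ce^{4\omega}\alpha^{-2}\log(p/\delta)$, which completes the proof.

\section{Discussion: Adaptivity and the Exponent}\label{sec:disc}

For fixed $\delta$, Theorems~\ref{thm:act} and~\ref{thm:pas} show that $\npas/\nact$ is of order
\[
 \min\Big\{1+\lambda,\ \frac{\log p}{\log d}\Big\}.
\]
It was suggested in \cite{SC17} that adaptivity is of little minimax value on $\Gc_{d,\lambda}$. This is correct up to constants precisely when $\lambda$ is bounded or $d\ge p^{\Omega(1)}$. Otherwise, informative samples are rare, but each carries a log-likelihood ratio of order $\lambda$. A passive learner must sample all nodes until the last one has enough evidence, whereas an active learner can drop nodes as they are resolved.

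The exponent $4$ comes from preserving the degrees. Deleting an edge, as in \cite{SW12,SC17}, changes the rate at which a single spin flips, and such a flip breaks about $d$ edges. Switching two edges of a regular graph leaves the cost of every single flip unchanged. The learner must then wait for two adjacent spins to flip, which breaks $2(d-1)$ edges.

This effect is missed by \cite[Thm.~3(a)]{SW12}. As stated in the arXiv version, that result asserts that
\[
 \frac{3(3e^{2\omega}+1)}{\sinh^2(\lambda/2)}\,d\,\Big(3\log p+\log(2d)+\log\frac1\delta\Big)
\]
full samples suffice when the edge weights are known, where $\lambda$ is the minimum weight. Take $p=4$, $d=2$ and all weights equal to $\lambda$, so that $\omega=2\lambda$. The expression is then $O(e^{3\lambda})$ as $\lambda\to\infty$. However, the three labeled $4$-cycles give the same probability to each constant configuration, and each gives total probability at most $7e^{-4\lambda}$ to the other $14$ configurations. With $m$ samples, the average success probability over these three graphs is therefore at most $\frac13+7me^{-4\lambda}$. So the statement cannot hold as written, and the same example applies to its extension in \cite{GNS20}. The lower bounds in those papers are unaffected.

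\section{Conclusion}\label{sec:concl}

We have determined the active and passive sample complexities of Ising model selection up to constant factors, both for degree-bounded ferromagnets and for general models of bounded width. Several cases are not settled here. Theorem~\ref{thm:act} can leave a gap when $\delta\to0$ and $\lambda\to\infty$ together. We have not treated dense graphs with $p<2d+2$, or general models with $\alpha>1$, and we have not improved the Gaussian bounds of \cite{SC17}. It would also be of interest to attain the rate of Theorem~\ref{thm:gen} with a running time that is nearly quadratic in $p$.

\appendix
\section*{Supplementary Material}

\section{Proof of Lemma~\ref{lem:relabel}}

Let $\PP_G$ denote the law of a run of the algorithm under $G$. For each $e$, the map $G\mapsto G^e$ is an involution of $\Tc$. Since the $G^e$ are distinct and differ from $G$,
\begin{equation}\label{eq:swap}
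 \frac1{|\Tc|}\sum_G\sum_e\PP_{G^e}[\hat G=G]=\frac1{|\Tc|}\sum_G\sum_e\PP_G[\hat G=G^e]\le\delta .
\end{equation}

(a) Draw $G$ and $e$ uniformly and independently. Consider two laws for the triple consisting of $G$, $e$ and the transcript of the algorithm. In the first the samples come from $G$, and in the second they come from $G^e$.

Apply the chain rule for divergence. A round that does not expose $e$ contributes zero. Any other round contributes at most $\epsilon$, by data processing. Under the first law the transcript is independent of $e$, and there are at most $rn$ exposures in total. The divergence between the two laws is therefore at most $rn\epsilon/K$.

The event $\{\hat G=G\}$ has probability at least $1-\delta$ under the first law, and at most $\delta/K$ under the second by \eqref{eq:swap}. Data processing gives
\[
 \frac{rn\epsilon}K\ge(1-\delta)\log\frac K\delta-\log2\ge\frac14\log\frac K\delta,
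\]
where we used $\delta\le\frac14$ and $K/\delta\ge4$.

(b) Fix $G$ and $e$. Augment the transcript with the full configuration in each round that exposes $e$. The other rounds have equal likelihood under $G$ and $G^e$. A configuration outside $\Ec_e$ is at least as likely under $G^e$ as under $G$. Hence
\[
 \PP_G[\hat G=G\text{ and }e\text{ is never hit}]\le\PP_{G^e}[\hat G=G].
\]
Sum over $e$, average over $G$, and apply \eqref{eq:swap}. Adding the probability that $\hat G\ne G$, the average probability that some pair is never hit is at most $2\delta$. \qed

\section{Proof of Lemma~\ref{lem:hell}}

Let $\phi(h)=\int_0^h\mathrm{sech}(u)\,du=\arcsin(\tanh h)$. A spin in the field $h$ equals $1$ with probability $\sin^2(\frac\pi4+\frac{\phi(h)}2)$. Given the spins other than $X_i$, the mean of $R$ is therefore $\cos\frac{\phi(h_S)-\phi(h_{S'})}2$. Since $1-\cos u\ge4u^2/\pi^2$ for $|u|\le\pi/2$, we obtain
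\[
 H\ge\tfrac1{10}\,\EE\big[(\phi(h_S)-\phi(h_{S'}))^2\big].
\]
Both fields lie in $[-\lambda d,\lambda d]$. Among subintervals of a given length, the integral of $\mathrm{sech}$ is smallest at an end of this range. Moreover, $\mathrm{sech}(u)\ge e^{-u}$ for $u\ge0$. So for $j\in\{1,2\}$, the function $\phi$ increases by at least $e^{-\lambda(d-j)}(1-e^{-j\lambda})$ over any subinterval of length $j\lambda$.

If $|S'|=|S|$, then $\Delta$ is even. Taking $j=2$ gives
\[
 |\phi(h_S)-\phi(h_{S'})|\ge\tfrac12|\Delta|\,e^{-\lambda(d-2)}\tanh\lambda .
\]
Together with $\EE[\Delta^2]\ge ke^{-2\lambda d}$ from \eqref{eq:var}, this proves the second claim.

If $|S'|\ne|S|$, then the integer coefficients of $\Delta$ have a nonzero sum, and hence a nonzero sum on some cluster. The identity in \eqref{eq:var} then also gives $\EE[\Delta^2]\ge1$. Taking $j=1$, we get
\[
 H\ge\tfrac1{10}\,e^{-2\lambda(d-1)}(1-e^{-\lambda})^2\max\{ke^{-2\lambda d},1\}.
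\]
For $\lambda\le1$, the first term of the maximum gives $H\ge ck\mu\lambda^2$. For $\lambda>1$, the second gives $H\ge c\mu e^{2\lambda(d-1)}$, and $e^{2\lambda(d-1)}\ge\lambda d\ge\lambda k/2$. \qed

\section{Proof of Lemma~\ref{lem:det}}

We use the following inequalities, valid for all real $x$:
\[
 x^2\le(1+|x|)\psi(x),\qquad |e^x-1|\le\psi(x)+\sqrt{\psi(x)},\qquad e^x\le2+\psi(x).
\]
The first follows from $|e^x-1|\ge|x|/(1+|x|)$. For the second, $u=|e^x-1|$ satisfies $u\le|x|(1+u)$, and so $u^2\le\psi(x)(1+u)$. The third is equivalent to $(1-x)e^x+x\le2$, which follows from $(1-x)e^x\le1$ for $x\le1$ and from $(1-x)e^x\le1-x$ for $x>1$.

Recall that $\omega\ge1$ and $|\zeta|\le12\omega$. The first inequality gives $|\zeta|\sqrt{2F}\le\frac12\psi(\zeta)+(1+|\zeta|)F$. Using also the second,
\[
 \zeta B=\psi(\zeta)-\zeta\sum_{k=1}^2(e^{\xi_k}-1)\ge\psi(\zeta)-|\zeta|\big(F+\sqrt{2F}\big)\ge\tfrac12\psi(\zeta)-25\omega F .
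\]
Since $A\ge50\omega$, it follows that
\begin{equation}\label{eq:J}
 J\ge\frac{AF+\psi(\zeta)}{2\omega}\ge F .
\end{equation}

\emph{Case 1: $\max_k|\xi_k|\ge1$.} Here $F\ge1-e^{-1}\ge\frac12$. Considering $\zeta\le\omega/2$ and $\zeta>\omega/2$ separately shows that $e^\zeta\le e^{\omega/2}+2\psi(\zeta)/\omega$. By the third inequality, \eqref{eq:J} and $e^{\omega/2}\ge\omega$,
\[
 v\le5+F+e^{\omega/2}+\frac{2\psi(\zeta)}\omega\le13e^{\omega/2}F+\frac{2\psi(\zeta)}\omega\le4J .
\]
Since $|B|\le v$, we get $\pm B+8J\ge v$. This proves both claims in this case.

\emph{Case 2: $\max_k|\xi_k|<1$.} Let $\chi=s(e^\zeta-e^{\xi_1+\xi_2})$, which is nonnegative because $\theta\ge0$. Then
\[
 sB=\chi+s(e^{\xi_1}-1)(e^{\xi_2}-1),\qquad v=(1+e^{\xi_1})(1+e^{\xi_2})+s\chi\le14+\chi .
\]
On $[-1,1]$ we have $(e^x-1)^2\le2\psi(x)$, and so $|sB-\chi|\le F\le J$.

If $\theta=0$, then $\chi=0$, which gives $-sB+8J\ge0$ and $v\le14$. If $\theta\ge\alpha$, then $\chi\ge e^{-2}(1-e^{-4\alpha})\ge\alpha/8$, because $\alpha\le1$. Hence $v\le113\chi/\alpha$, and $sB+8J\ge\chi\ge\alpha v/113$. \qed

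\end{document}
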